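\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title[Residues of the number of SYT]%
{Equidistribution of the number of standard Young tableaux\\ modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The odd character degrees of the symmetric group $S_n$ are shown to be asymptotically equidistributed modulo $4$, and modulo every power of $2$, with a square-root error term and with no restriction on the binary digits of $n$. The same holds for the odd parts of the degrees of any fixed $2$-adic valuation, and in this generality the exponent $1/2$ is best possible. Analogues for odd primes are also proved.
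\end{abstract}

\maketitle

\section{Introduction}

A partition $\la$ of $n$ is called \emph{odd} if $f^\la$, the number of standard Young tableaux (SYT) of shape $\la$, is odd. The numbers $f^\la$ are the irreducible character degrees of $S_n$, and the count of odd partitions by Macdonald~\cite{Md} and McKay~\cite{McKay} was one of the first instances of the McKay conjecture: if $n=2^{k_1}+\dots+2^{k_s}$ with distinct exponents, then there are exactly $2^{\alpha}$ of them, where $\alpha=k_1+\dots+k_s$. The problem of counting these partitions according to the residue of $f^\la$ has remained open even for the modulus $4$. In this paper it is solved asymptotically, for every power of $2$. We prove that, for fixed $m\ge1$, odd $u$ and $\eps>0$,
$$
\#\{\la\vdash n:\ f^\la\equiv u \pmod{2^m}\}=2^{\alpha+1-m}+O\big(2^{(1/2+\eps)\alpha}\big)
$$
as $n\to\infty$ through all integers. A formula of the same kind is obtained for every nonzero even residue.

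\smallskip

The closest earlier work is that of Khanna~\cite{Kh}, who counted the odd partitions modulo $4$ exactly when the binary expansion of $n$ has no two adjacent ones, or has only two ones, and left the general case open. Partitions for which $f^\la$ has a prescribed $p$-adic valuation were studied in~\cite{Md,Ol76,AG}. For an odd prime $p$, Fong~\cite{Fong} proved the Isaacs--Navarro conjecture~\cite{IN} for $S_n$. This determines the number of degrees congruent to $\pm u$ modulo $p$, for $p\nmid u$, but does not separate the two signs. We separate them asymptotically, modulo any power of $p$.

\smallskip

Section~\ref{sec:basic} collects the classical results that we need. Two operations on shapes, which change $f^\la$ in a controlled way, are introduced in Section~\ref{sec:sliding}, and Section~\ref{sec:count} bounds the number of shapes to which they do not apply. Section~\ref{sec:two} deals with powers of $2$ and contains the main result, Theorem~\ref{t.main}. Odd primes are treated in Section~\ref{sec:odd}, in Theorem~\ref{t.odd}. Some questions that remain are listed in Section~\ref{sec:final}.

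\section{Preliminaries and Notation}\label{sec:basic}

For a partition $\la=(\la_1,\la_2,\ldots)$, padded with infinitely many zeros, let
$$
X(\la):=\{\la_i-i:\ i\ge1\}\subset\ZZ .
$$
Thus $X(\emptyset)$ is the set of negative integers. The \emph{Frobenius set} $D(\la)$ is the symmetric difference of $X(\la)$ and $X(\emptyset)$. If $\la$ has Frobenius coordinates $(a_1,\ldots,a_r\,|\,b_1,\ldots,b_r)$, then $D(\la)$ consists of the numbers $a_i$ and $-b_i-1$. Every finite set of integers with equally many negative and nonnegative elements is the Frobenius set of a unique partition, whose size is the sum of the absolute values of these elements.

\begin{proposition}\label{t.frobenius}{\rm (Frobenius' Formula)~\cite{F}}
If $\la=(a_1,\ldots,a_r\,|\,b_1,\ldots,b_r)$ is a partition of $n$, then
$$
f^\la=n!\cdot\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_{i,j}(a_i+b_j+1)\,\prod_i a_i!\,b_i!}.
$$
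\end{proposition}

Fix a prime $p$ and an integer $m\ge1$. Write a nonzero rational number as $x=p^{v(x)}a/b$, with $a$ and $b$ prime to $p$, and let
$$
\omega(x):=ab^{-1}\in(\ZZ/p^m\ZZ)^\times
$$
be its \emph{unit part}. The map $\omega$ is multiplicative. For $h\ge0$ and $u\in(\ZZ/p^m\ZZ)^\times$ define
\begin{align*}
N_h(n)&:=\#\{\la\vdash n:\ v(f^\la)=h\},\\
N_h(n;u)&:=\#\{\la\vdash n:\ v(f^\la)=h,\ \omega(f^\la)=u\}.
\end{align*}
The latter is the number of solutions of $f^\la\equiv p^hu \pmod{p^{h+m}}$. The sum of the base $p$ digits of $n$ is denoted by $s_p(n)$.

\medskip

Adding a \emph{rim hook} of length $t$ to $\la$ amounts to replacing an element $y$ of $X(\la)$ by $y+t\notin X(\la)$. Removing such hooks for as long as possible, in any order, leads to the \emph{$t$-core} of $\la$. The $p^k$-core of $\la$ is also the $p^k$-core of its $p^{k+1}$-core~\cite{Ol93}. Let $c_k$ be the number of rim hooks of length $p^k$ that are removed in passing from the $p^{k+1}$-core to the $p^k$-core. The \emph{profile} of $\la$ is the list
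$$
\tau=(t_1\le t_2\le\dots\le t_s)
$$
in which each $p^k$ occurs $c_k$ times. By definition, $\la$ can be built from the empty partition by adding rim hooks of lengths $t_1,\ldots,t_s$, in this order.

\begin{proposition}\label{t.macdonald}{\rm (Macdonald's Theorem)~\cite{Md,Ol76,Ol93}}
Let $\tau=(t_1\le\dots\le t_s)$ be a list of powers of $p$ with sum $n$, in which $p^k$ occurs $c_k$ times.
\begin{itemize}
\item[(i)]
If $\la$ has profile $\tau$, then $s=s_p(n)+(p-1)\,v(f^\la)$.
\item[(ii)]
The number of partitions with profile $\tau$ is
$$
N(\tau)=\prod_{k\ge0}C(p^k,c_k),
$$
where $C(t,c)$ is the number of $t$-tuples of $p$-cores with total size $c$.
\end{itemize}
\end{proposition}

Thus $N_h(n)$ is known explicitly. For $p=2$ and $h=0$ the only profile is the binary expansion of $n$, and $N_0(n)=2^\alpha$.

\begin{example}\rm
The odd degrees of $S_6$ are $1,1,5,5,5,5,9,9$, and all of them are congruent to $1$ modulo $4$. Those of $S_7$ are $1$, $15$, $21$ and $35$, each taken twice, and they are equidistributed modulo $8$. Those of $S_9$ are $1$, $27$, $105$ and $189$, each taken twice, and again they are not equidistributed modulo $4$.
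\end{example}

\section{Sliding}\label{sec:sliding}

We shall split the Frobenius set into a pair of elements and a remainder, and then move the pair while keeping the remainder fixed. The product formula for $f^\la$ splits accordingly into a factor for the pair, a factor for the remainder, and mixed factors. The technique of attaching a piece to a shape and eliminating the mixed factors appears, in an exact form, in~\cite{AKR}. Here they will be eliminated modulo $p^m$. The effect of adding a rim hook on $f^\la$ modulo $4$ was computed in~\cite{Kh}.

\begin{lemma}\label{t.ratio}
Let $\la\vdash n$, and assume that $D(\la)$ is the disjoint union of $D(\mu)$ and $\{z-t,z\}$, where $0\le z<t$. Then $\mu\vdash n-t$ and
$$
f^\la=\binom nt\binom{t-1}{z}f^\mu\cdot
\prod_{\substack{d\in D(\mu)\\ d<0}}\left|1-\frac{t}{z-d}\right|\cdot
\prod_{\substack{d\in D(\mu)\\ d\ge0}}\left|1-\frac{t}{z-d}\right|^{-1}.
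$$
\end{lemma}

\noindent{\bf Proof.}
Apply Proposition~\ref{t.frobenius} to $\la$ and to $\mu$. The additional Frobenius coordinates of $\la$ are $a=z$ and $b=t-1-z$. The factors of $f^\la/f^\mu$ which do not involve the coordinates of $\mu$ give
$$
\frac{n!}{(n-t)!}\cdot\frac{1}{t\cdot z!\,(t-1-z)!}=\binom nt\binom{t-1}{z}.
$$
Each nonnegative $d\in D(\mu)$ contributes $|z-d|/|z-t-d|$, and each negative one contributes $|z-t-d|/|z-d|$.
\qed

\bigskip

A \emph{pair} of $\la$ is a subset $\{z-t,z\}\subseteq D(\la)$, where $0\le z<t$ and $t\ge p^{m-1}$ is a power of $p$. Its \emph{length} is $t$, its \emph{modulus} is $q:=t/p^{m-1}$, and its \emph{index} is $j:=\lfloor z/q\rfloor$, so that $0\le j<p^{m-1}$. The pair is \emph{isolated} if no other element of $D(\la)$ is congruent to $z$ modulo $q$. Denote
$$
\beta_j:=\prod_{i=1}^{j}\left(1-\frac{p^{m-1}}{i}\right)=(-1)^j\binom{p^{m-1}-1}{j}
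\qquad(0\le j<p^{m-1}).
$$
Each $\beta_j$ is an integer congruent to $1$ modulo $p$.

\begin{corollary}\label{t.residue}
Let $\{z-t,z\}$ be an isolated pair of $\la\vdash n$, of index $j$. Let $\mu$ be as in Lemma~\ref{t.ratio}, and let $e$ be the number of $d\in D(\mu)$ with $z-t<d<z$. Then
$$
v(f^\la)=v\left(\binom nt f^\mu\right)
\qquad\text{and}\qquad
\omega(f^\la)=(-1)^{z+e}\,\beta_j\cdot\omega\left(\binom nt f^\mu\right).
$$
\end{corollary}

\noindent{\bf Proof.}
If an integer $x$ is not divisible by $q$ then $v(t/x)\ge m$, so that $1-t/x$ has valuation $0$ and unit part $1$. This applies to $x=z-d$ for all $d\in D(\mu)$, and exactly $e$ of the numbers $1-t/(z-d)$ are negative. It also applies to the factors with $q\nmid i$ in
$$
\binom{t-1}{z}=(-1)^z\prod_{i=1}^{z}\left(1-\frac ti\right),
$$
and the product of the factors with $q\mid i$ is $\beta_j$.
\qed

\begin{observation}\label{t.disjoint}
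Distinct isolated pairs of $\la$ are disjoint.
\end{observation}

Indeed, two distinct pairs with a common element have different lengths. All three of their elements are then congruent modulo the shorter length, so the shorter pair is not isolated.

\medskip

A pair will be moved in two ways. The first controls $\omega(f^\la)$ up to sign, and the second controls the sign.

A \emph{long slide} replaces an isolated pair $\{z-t,z\}$ by $\{z'-t,z'\}$, where $0\le z'<t$ and $z'\equiv z\pmod q$. The new pair is disjoint from the rest of the Frobenius set, and is an isolated pair of the resulting partition of $n$. In particular, long slides are reversible. Call two partitions \emph{equivalent} if they are connected by a sequence of long slides.

\begin{lemma}\label{t.long}
If $\la$ has exactly $r$ isolated pairs, then the members of its equivalence class are in bijection with the vectors $(j_1,\ldots,j_r)$, where $0\le j_i<p^{m-1}$. The valuation $v(f^\nu)$ is the same for all members $\nu$ of the class, and
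$$
\omega(f^\nu)=\pm c\,\beta_{j_1}\cdots\beta_{j_r},
$$
where $c\in(\ZZ/p^m\ZZ)^\times$ depends only on the class.
\end{lemma}

\noindent{\bf Proof.}
Consider a long slide which replaces a pair $P$, of modulus $q$, by $P'$. We claim that the other isolated pairs are the same before and after the slide. By Observation~\ref{t.disjoint}, it suffices to consider a pair $Q\subseteq D(\la)\setminus P$. Let $\tilde q$ be its modulus.

If $\tilde q\ge q$ then $q\mid\tilde q$. Since $P$ and $P'$ are isolated, no element of either of them is congruent to an element of $Q$ modulo $\tilde q$. If $\tilde q<q$ then $\tilde q\mid q$, and all the elements of $P\cup P'$ lie in one residue class modulo $\tilde q$. In both cases $Q$ is isolated before the slide if and only if it is isolated after it. This proves the claim.

It follows that the indices $j_1,\ldots,j_r$ of the isolated pairs may be changed independently. Each of these pairs is identified, throughout the class, by its length and by the residue of $z$ modulo its modulus. This gives the bijection. By Corollary~\ref{t.residue}, changing one index from $j$ to $j'$ preserves the valuation and multiplies the unit part by $\pm\beta_{j'}/\beta_j$.
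\qed

\bigskip

For the second move, define an involution $d\mapsto d^*$ on $\ZZ$. If $p=2$, it interchanges $2i$ and $2i+1$ for all $i$. If $p$ is odd, it interchanges $2i$ and $2i+1$ for $i<0$, interchanges $2i-1$ and $2i$ for $i>0$, and fixes $0$. A pair $\{z-t,z\}$ of $\la$, of modulus $q$, is \emph{free} if:
\begin{itemize}
\item[(F1)]
$z^*\ne z$ and $\lfloor z^*/q\rfloor=\lfloor z/q\rfloor$;
\item[(F2)]
for every $d\in D(\la)$ outside the pair, neither $d$ nor $d^*$ is congruent to $z$ or to $z^*$ modulo $q$.
\end{itemize}
Every free pair is isolated. By (F1), $t$ is even if $p=2$, and $z\ne0$ if $p$ is odd. In both cases
\begin{equation}\label{e.star}
(z-t)^*=z^*-t .
\end{equation}
A \emph{short slide} replaces a free pair $\{z-t,z\}$ by $\{z^*-t,z^*\}$.

\begin{lemma}\label{t.short}
On the set of partitions of $n$ which have a free pair there is an involution $\la\mapsto\la^*$ such that
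$$
v(f^{\la^*})=v(f^\la)\qquad\text{and}\qquad\omega(f^{\la^*})=-\omega(f^\la).
$$
\end{lemma}

\noindent{\bf Proof.}
By (F1) we have $0\le z^*<t$, and by (F2) the new pair is disjoint from the rest of the Frobenius set. A short slide therefore produces a partition of $n$. The new pair is free, since both conditions are symmetric in $z$ and $z^*$.

By~(\ref{e.star}), the slide replaces each element $d$ of the pair by $d^*$. It thus has no effect on condition (F2) for a pair disjoint from it. Together with Observation~\ref{t.disjoint}, this shows that the other free pairs are the same before and after the slide. By (F2), distinct free pairs have distinct values of $\min(z,z^*)$. Sliding the free pair with the smallest such value is therefore an involution.

Finally, apply Corollary~\ref{t.residue}. The index is unchanged by (F1). So is $e$, since none of $z$, $z^*$, $z-t$, $z^*-t$ belongs to $D(\mu)$. The parity of $z$ is reversed.
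\qed

\begin{example}\rm
Let $p=2$ and $\la=(3,2,1^{12})$, so that $D(\la)=\{-14,-1,0,2\}$ and $f^\la=1105$. For $m=2$ the pair $\{-14,2\}$ has modulus $8$ and is free. A short slide gives the shape $(4,2,1^{11})$, with $5355\equiv-1105\pmod4$ SYT. For $m=3$ the same pair has modulus $4$ and is isolated. Long slides give
$$
\begin{array}{c|cccc}
\nu & (3,2,1^{12}) & (7,2,1^8) & (11,2,1^4) & (15,2)\\ \hline
f^\nu & 1105 & 65637 & 38675 & 119\\
f^\nu \bmod 8 & 1 & -3 & 3 & -1
\end{array}
$$
in agreement with $(\beta_0,\beta_1,\beta_2,\beta_3)=(1,-3,3,-1)$.
\end{example}

\section{Shapes with Few Free Pairs}\label{sec:count}

Throughout this section $n\ge1$ and $h\ge0$, and
$$
s:=s_p(n)+(p-1)h,\qquad E:=(20\,p^{m-1}s^3)^s .
$$
We let $\tau=(t_1\le\dots\le t_s)$ range over the profiles of partitions $\la\vdash n$ with $v(f^\la)=h$, and write $T:=t_1\cdots t_s$.

\begin{lemma}\label{t.few}
For $0\le r\le s$, the number of partitions with profile $\tau$ and with at most $r$ free pairs is at most
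$$
(20\,p^{m-1}s^2)^s\cdot\frac{T}{\sqrt{t_1\cdots t_{s-r}}}.
$$
\end{lemma}

\noindent{\bf Proof.}
Build such a partition $\la$ by adding rim hooks of lengths $t_1,\ldots,t_s$. Suppose that step $i$ replaces $y_i$ by $z_i=y_i+t_i$. The sequence $(z_1,\ldots,z_s)$ determines $\la$. After step $i$ the partition has at most $st_i$ cells, and hence
\begin{equation}\label{e.range}
-st_i\le y_i<z_i<st_i .
\end{equation}
Let $q_i:=\max(1,t_i/p^{m-1})$. Say that $i$ is \emph{tied} if at least one of the congruences
\begin{equation}\label{e.tied}
z_i\equiv a,\qquad z_i\equiv z_j+a,\qquad z_i\equiv z_j-t_j+a \pmod{q_i}
\end{equation}
holds, with $|a|\le2$ and $j\ne i$.

Suppose that $i$ is not tied. Then $q_i>1$, so that $q_i=t_i/p^{m-1}$. No other step involves the positions $y_i$ and $z_i$. Hence $y_i\in X(\emptyset)\setminus X(\la)$ and $z_i\in X(\la)\setminus X(\emptyset)$, and $\{y_i,z_i\}$ is a pair of $\la$. It satisfies (F1), because $z_i\not\equiv0,-1\pmod{q_i}$. It satisfies (F2), because all other elements of $D(\la)$ are among the $y_j$ and $z_j$ with $j\ne i$, and $|d^*-d|\le1$ for all $d$. Thus each untied index gives a different free pair, and at most $r$ indices are untied.

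Record which indices are untied, and for each tied index record one congruence~(\ref{e.tied}) that it satisfies. Each index has $1+5+10(s-1)$ possible entries, so there are at most $(10s)^s$ records. Fix one of them. Draw an arrow $i\to j$ if the congruence recorded for $i$ involves $z_j$. Every vertex has at most one outgoing arrow, and there are no loops. The directed cycles are therefore disjoint and have length at least $2$. Call an index a \emph{root} if it is untied, or is the smallest index on a cycle.

Deleting the arrows that leave the roots destroys all cycles. We may thus choose the numbers $z_i$ in such an order that, for each non-root $i$, the residue of $z_i$ modulo $q_i$ is known in advance. By~(\ref{e.range}) there are at most $2st_i/q_i\le2sp^{m-1}$ choices for a non-root, and at most $2st_i$ choices for a root. The number of sequences with the given record is therefore at most
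$$
(2sp^{m-1})^s\prod_{i\text{ a root}}t_i .
$$
Let $T'$ be the product of the $t_i$ over all tied indices, so that $T'\ge t_1\cdots t_{s-r}$. The untied indices contribute $T/T'$ to the above product. The root $i$ of a cycle is followed on that cycle by a tied non-root $j$ with $t_j\ge t_i$, so the roots of the cycles contribute at most $\sqrt{T'}$. The product is thus at most $T/\sqrt{T'}$, and the lemma follows.
\qed

\bigskip

To compare this bound with $N_h(n)$ we need some crude estimates.

\begin{lemma}\label{t.estimates}$\;$
\begin{itemize}
\item[(i)]
There are at most $s^h$ profiles $\tau$, and each of them has $N(\tau)\ge T/s^s$.
\item[(ii)]
Let $c:=p(h+1)$. Then $t_1\cdots t_i\ge p^{\,i(i-1)/(2c)-i}$ for $1\le i\le s$.
\item[(iii)]
For fixed $p$, $m$ and $h$, we have $N_h(n)\to\infty$ and $E=N_h(n)^{o(1)}$ as $n\to\infty$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
Merge $p$ equal parts of $\tau$ into one part, for as long as possible. This leads to the base $p$ expansion of $n$, after exactly $h$ steps. Reversing the process, we see that there are at most $s^h$ profiles. We also see that no part occurs in $\tau$ more than $p-1+ph<c$ times. Hence $t_i\ge p^{\lfloor(i-1)/c\rfloor}$, which gives (ii).

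Next, $C(p^k,c_k)\ge(p^k/s)^{c_k}$ whenever $c_k\ge1$. For $c_k\le p^k$ this follows from $C(p^k,c_k)\ge\binom{p^k}{c_k}\ge(p^k/c_k)^{c_k}$, where only cores of sizes $0$ and $1$ are used. For $c_k>p^k$ it holds because $N(\tau)\ge1$. Proposition~\ref{t.macdonald} now completes the proof of (i).

For (iii), we first check that a profile exists if $n\ge p^{h+2}$. Starting from the base $p$ expansion, split a largest part into $p$ equal parts, then split one of the new parts, and so on, $h$ times in all. The multiplicities that change have $k\ge2$ and $c_k\le2p-1\le p^k$. The others have $c_k<p$, and every partition of size less than $p$ is a $p$-core. Hence all the factors $C(p^k,c_k)$ are positive.

Now $T\ge t_s\ge n/s$. Using this when $s$ is bounded, and (ii) when $s$ is large, we get $s\log(2s)=o(\log T)$. Since $\log E=O(s\log(2s))$ and $\log N_h(n)\ge\log T-s\log s$, (iii) follows.
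\qed

\begin{corollary}\label{t.none}
At most $E\sqrt{N_h(n)}$ partitions $\la\vdash n$ with $v(f^\la)=h$ have no free pair.
\end{corollary}

\noindent{\bf Proof.}
By Lemma~\ref{t.few} with $r=0$, their number is at most $(20\,p^{m-1}s^2)^s\sum_\tau\sqrt T$. By Lemma~\ref{t.estimates}(i) and the Cauchy--Schwarz inequality,
$$
\sum_\tau\sqrt T\le s^{s/2}\sum_\tau\sqrt{N(\tau)}\le s^{(s+h)/2}\sqrt{N_h(n)},
$$
and $h\le s$.
\qed

\section{Powers of Two}\label{sec:two}

In this section $p=2$. This prime is special, in that a single isolated pair suffices for exact equidistribution up to sign. The reason is the following variant of a known property of binomial coefficients~\cite{IMO}.

\begin{lemma}\label{t.binomial}
Let $m\ge2$. The numbers $\beta_j$ $(0\le j<2^{m-1})$ represent each of the $2^{m-2}$ elements of $(\ZZ/2^m\ZZ)^\times/\{\pm1\}$ exactly twice.
\end{lemma}

\noindent{\bf Proof.}
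By the symmetry of binomial coefficients, it suffices to show that the $\beta_j$ with $0\le j<2^{m-2}$ represent distinct elements. For $1\le i<2^{m-2}$ we have $v(2^{m-1}/i)\ge2$. These $\beta_j$ are therefore congruent to $1$ modulo $4$, and we only need them to be distinct modulo $2^m$. For $j<j'<2^{m-2}$,
$$
\frac{\beta_{j'}}{\beta_j}=\prod_{j<i\le j'}\left(1-\frac{2^{m-1}}{i}\right).
$$
An interval of positive integers contains exactly one element $i_0$ of maximal $2$-adic valuation. Expanding the product gives $v(\beta_{j'}/\beta_j-1)=m-1-v(i_0)<m$.
\qed

\begin{theorem}\label{t.main}
Let $n\ge1$, $m\ge1$ and $h\ge0$, let $u$ be odd, and denote $s:=s_2(n)+h$. Then
$$
\left|\,\#\{\la\vdash n:\ f^\la\equiv2^hu \!\!\pmod{2^{h+m}}\}-\frac{N_h(n)}{2^{m-1}}\,\right|
\le(10\cdot2^ms^3)^s\sqrt{N_h(n)}.
$$
For fixed $m$ and $h$, the right-hand side is $N_h(n)^{1/2+o(1)}$ as $n\to\infty$.
\end{theorem}

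\noindent{\bf Proof.}
For $m=1$ the left-hand side is zero, so assume that $m\ge2$. Let $B$ be the number of $\la\vdash n$ with $v(f^\la)=h$ which have no free pair. By Lemma~\ref{t.short},
$$
|N_h(n;u)-N_h(n;-u)|\le B .
$$
Consider an equivalence class with $r\ge1$ isolated pairs. Fix $j_2,\ldots,j_r$ in Lemma~\ref{t.long} and let $j_1$ vary. Lemma~\ref{t.binomial} shows that $\omega(f^\la)\in\{u,-u\}$ for a fraction of exactly $2^{2-m}$ of the class. At most $B$ partitions of valuation $h$ have no isolated pair, and hence
$$
|N_h(n;u)+N_h(n;-u)-2^{2-m}N_h(n)|\le B .
$$
Together these give $|N_h(n;u)-2^{1-m}N_h(n)|\le B$. It remains to apply Corollary~\ref{t.none} and Lemma~\ref{t.estimates}(iii).
\qed

\medskip

Every nonzero residue modulo a power of $2$ has the form $2^hu$, so the theorem covers all of them. Taking $h=0$ gives the formula in the Introduction. For $m=2$ it reads as follows.

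\begin{corollary}\label{t.mod4}
Let $n=2^{k_1}+\dots+2^{k_s}$ with distinct exponents, and let $\alpha:=k_1+\dots+k_s$. For every $\eps>0$, each of the congruences $f^\la\equiv1\pmod4$ and $f^\la\equiv3\pmod4$ has
$$
2^{\alpha-1}+O\big(2^{(1/2+\eps)\alpha}\big)
$$
solutions $\la\vdash n$.
\end{corollary}

Next take $h=1$ and $m=2$. For $n$ a power of $2$ the error can be computed exactly, and it shows that the exponent $1/2$ in Theorem~\ref{t.main} cannot be lowered.

\begin{proposition}\label{t.sharp}
Let $n=2t$, where $t\ge4$ is a power of $2$. Then $N_1(n)=\binom t2$, and exactly $t^2/4=\frac12\binom t2+t/4$ partitions $\la\vdash n$ satisfy $f^\la\equiv6\pmod8$.
\end{proposition}

\noindent{\bf Proof.}
The only profile is $(t,t)$. There is no $2$-core of size $2$, so $N_1(n)=\binom t2$. For $0\le z'<z<t$, let $D(\la)=\{z'-t,z-t,z',z\}$. By Lemma~\ref{t.ratio},
$$
f^\la=2\binom{2t-1}{t-1}\binom{t-1}{z}\binom{t-1}{z'}
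\left(\frac{t^2}{(z-z')^2}-1\right)^{-1}.
$$
The last factor is congruent to $-1$ modulo $4$, and so is $\binom{2t-1}{t-1}=-\prod_{i<t}(1-2t/i)$. These are therefore all the partitions of valuation $1$, and
$$
f^\la/2\equiv\binom{t-1}{z}\binom{t-1}{z'}\pmod4 .
$$
By Corollary~\ref{t.residue} with $\mu=\emptyset$, the numbers $\binom{t-1}{2i}$ and $\binom{t-1}{2i+1}$ are opposite modulo $4$. Each odd residue is thus taken by $t/2$ of the binomial coefficients, and $(t/2)^2$ of the products are congruent to $3$.
\qed

\bigskip

If only the longest pair is moved, the error term is weaker but the modulus may grow almost as fast as $n$.

\begin{proposition}\label{t.large}
Let $2\le m\le\log_2n$. After discarding a fraction of at most $2^{m+2}(s_2(n)-1)/n$ of the odd partitions of $n$, the numbers $f^\la$ are exactly equidistributed among the odd residues modulo $2^m$.
\end{proposition}

\noindent{\bf Proof.}
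Let $t$ be the power of $2$ with $t\le n<2t$, and let $q:=t/2^{m-1}\ge2$. Split $\{0,\ldots,t-1\}$ into the $q/2$ sets
$$
Z_i:=\{z:\ z\equiv2i\ \text{ or }\ z\equiv2i+1 \pmod q\},
$$
each of size $2^m$. Let $\mu$ be an odd partition of $n-t$. It is built from $s_2(n)-1$ rim hooks, so $|D(\mu)|\le2(s_2(n)-1)$. Call $Z_i$ \emph{good} for $\mu$ if none of its elements is congruent modulo $q$ to an element of $D(\mu)$. The fraction of sets which are not good is at most $4(s_2(n)-1)/q\le2^{m+2}(s_2(n)-1)/n$.

For $z$ in a good set, define $\la$ by $D(\la)=D(\mu)\cup\{z-t,z\}$. This partition is odd by Corollary~\ref{t.residue}, since $\binom nt$ is odd. It determines $\mu$, which is its $t$-core, and hence also $z$. As $N_0(n)=t\,N_0(n-t)$, we obtain in this way all but the stated fraction of the odd partitions.

The two elements of a good set which have index $j$ have the same value of $e$ and opposite parities. They give the residues $\beta_j\binom ntf^\mu$ and $-\beta_j\binom ntf^\mu$. By Lemma~\ref{t.binomial}, each good set gives every odd residue exactly twice.
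\qed

\medskip

Thus the distribution of the odd degrees modulo $2^m$ is asymptotically uniform, in total variation, as long as $2^m=o(n/\log n)$. This range is optimal up to the logarithm. Indeed, if $n$ is a power of $2$ then the odd degrees $\binom{n-1}{z}$ take only $n/2$ values, and they miss half of the odd residues modulo $2n$.

\section{Powers of Odd Primes}\label{sec:odd}

In this section $p$ is odd. Here Lemma~\ref{t.binomial} has no counterpart, and equidistribution may fail. For $n=p^k$ the degrees prime to $p$ are the numbers $\binom{n-1}{z}$, and all of them are congruent to $\pm1$ modulo $p$. For $n=3^k$ they also miss the residues $\pm4$ modulo $9$, since $(\beta_0,\beta_1,\beta_2)=(1,-2,1)$ for $m=2$. The signs, however, are always balanced, and the higher digits become uniform once $n$ has a large digit sum.

\begin{theorem}\label{t.odd}
Fix an odd prime $p$ and integers $m\ge1$ and $h\ge0$, and let $u,u'\in(\ZZ/p^m\ZZ)^\times$.
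\begin{itemize}
\item[(i)]
As $n\to\infty$,
$$
|N_h(n;u)-N_h(n;-u)|\le N_h(n)^{1/2+o(1)}.
$$
\item[(ii)]
There are constants $A$ and $\rho<1$ such that, for all $n\ge1$ and all $u'\equiv\pm u\pmod p$,
$$
|N_h(n;u)-N_h(n;u')|\le A\,\rho^{s_p(n)}N_h(n).
$$
\end{itemize}
\end{theorem}

\noindent{\bf Proof.}
Part (i) follows from Lemma~\ref{t.short}, Corollary~\ref{t.none} and Lemma~\ref{t.estimates}(iii).

For (ii), let $s:=s_p(n)+(p-1)h$. Consider the partitions of valuation $h$ with at most $s/2$ free pairs. By Lemma~\ref{t.few} and Lemma~\ref{t.estimates}(i), their fraction in each profile is at most $E\cdot(t_1\cdots t_{\lceil s/2\rceil})^{-1/2}$. By Lemma~\ref{t.estimates}(ii) this is $O(2^{-s})$. In particular, by Lemma~\ref{t.short},
\begin{equation}\label{e.signs}
|N_h(n;u)-N_h(n;-u)|=O(2^{-s}N_h(n)),
\end{equation}
and likewise for $u'$. This settles the case $m=1$.

Let $m\ge2$, and let $G$ be the cyclic group of residues modulo $p^m$ which are congruent to $1$ modulo $p$. All the $\beta_j$ lie in $G$. We have $\beta_0=1$, while $\beta_{p^{m-2}}\equiv1-p\pmod{p^2}$ generates $G$. Hence there is a $\theta<1$ such that
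$$
\Big|\,p^{1-m}\sum_j\chi(\beta_j)\Big|\le\theta
$$
for every nontrivial character $\chi$ of $G$. By Fourier inversion, the fraction of vectors $(j_1,\ldots,j_r)$ for which $\beta_{j_1}\cdots\beta_{j_r}$ equals a given element of $G$ differs from $1/|G|$ by at most $\theta^r$.

Now take an equivalence class with $r>s/2$ isolated pairs, and let $c$ be as in Lemma~\ref{t.long}. A member of the class has unit part $\pm u$ if and only if $\beta_{j_1}\cdots\beta_{j_r}\in\{\pm u/c\}\cap G$. Since $u'\in\pm uG$ and $-1\notin G$, the sets $\{\pm u/c\}\cap G$ and $\{\pm u'/c\}\cap G$ are either both empty or both singletons. The fractions of the class with unit parts $\pm u$ and $\pm u'$ therefore differ by at most $2\theta^{s/2}$. The partitions outside these classes have at most $s/2$ free pairs. Thus
$$
N_h(n;u)+N_h(n;-u)-N_h(n;u')-N_h(n;-u')=O\big((\theta^{s/2}+2^{-s})N_h(n)\big).
$$
Together with~(\ref{e.signs}), this proves (ii).
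\qed

\medskip

For $p=3$ the condition on $u'$ always holds.

\begin{corollary}\label{t.three}
The character degrees of $S_n$ which are prime to $3$ are asymptotically equidistributed between the residues $1$ and $2$ modulo $3$ as $n\to\infty$. For each fixed $m$, they are asymptotically equidistributed among the units modulo $3^m$ as $s_3(n)\to\infty$.
\end{corollary}

For a general odd prime, take $h=0$ and $m=1$. Let $M_u$ be the number of irreducible characters of degree congruent to $\pm u$ modulo $p$ of the normalizer of a Sylow $p$-subgroup of $S_n$. Fong's theorem~\cite{Fong} states that $N_0(n;u)+N_0(n;-u)=M_u$.

\begin{corollary}
For a fixed odd prime $p$ and $p\nmid u$, the number of $\la\vdash n$ with $f^\la\equiv u\pmod p$ is $M_u/2+O(N_0(n)^{1/2+\eps})$, for every $\eps>0$.
\end{corollary}

\section{Concluding Remarks and Open Problems}\label{sec:final}

Our results are asymptotic, and we do not obtain an exact formula valid for all $n$. Let $\delta(n)$ be the number of $\la\vdash n$ with $f^\la\equiv1\pmod 4$, minus the number with $f^\la\equiv3\pmod4$. By Lemma~\ref{t.short}, only the shapes without a free pair contribute to $\delta(n)$. These do not cancel in general: Khanna~\cite{Kh} showed that $\delta(n)=4^{s_2(n)-1}$ if $n$ is odd and has no two adjacent binary ones. This is much smaller than the bound in Corollary~\ref{t.mod4}, and Proposition~\ref{t.sharp} establishes sharpness only for $h=1$.

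\smallskip

The proof of Lemma~\ref{t.few} suggests that the shapes without a free pair are most numerous when the parts of the profile can be matched into couples of nearly equal size.

\begin{question}$\;$
\begin{itemize}
\item[(i)]
Is $\delta(n)/\sqrt{N_0(n)}$ bounded away from zero along some sequence, for instance $n=15\cdot2^k$?
\item[(ii)]
Can $\delta(n)$ be computed in time polynomial in $\log n$?
\item[(iii)]
For $n=2^k-1$ there are $2^{k(k-1)/2}$ odd partitions. How large may $m$ be, as a function of $k$, if their degrees are to remain asymptotically equidistributed modulo $2^m$?
\end{itemize}
\end{question}

\end{document}
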